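\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}
{\hfill\rule{.5em}{1em}\mbox{}\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ccube}{\mathbf{c_1^3}}
\newcommand{\cc}{\mathbf{c_1c_2}}

\title{Independent Chern Numbers\\ on a Fixed Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every finitely presented group is the fundamental group of a closed
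$6$-manifold whose complex structures realize every even value of $\ccube$,
paired with every value of $\cc$ in $24\Z$ above a prescribed bound.
In each complex dimension $n\geq 3$, there is a single simply connected
manifold on which the Chern numbers of complex structures obey no polynomial
relation beyond those imposed by the Euler and Pontryagin numbers.
\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented smooth $2n$-manifold. An integrable complex
structure inducing the orientation has one Chern number for each partition
of $n$. Some combinations of these are dictated by $X$: the top Chern number
is the Euler characteristic, and the Pontryagin numbers are linear in the
Chern numbers. These conditions cut out an affine space $\mathcal A(X)$,
and one may ask how much of it the complex structures on $X$ can occupy.
When $n=3$, it is the plane with coordinates $\ccube$ and $\cc$. The first
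of these is always even, and the second is $24$ times the Todd genus.

LeBrun \cite{lebrun} found simply connected $6$-manifolds on which $\cc$
takes all the values $48m$, $m\geq1$; along each of his sequences $\ccube$
is constant. He also showed that $\ccube$ is not a diffeomorphism invariant.
Kotschick \cite{kot} proved that the Euler and Pontryagin numbers span the
linear combinations which are oriented diffeomorphism invariants, even among
projective varieties. Schreieder and Tasin \cite{st} showed that for
$n\geq4$ each Chern number other than $\mathbf{c_n}$ is unbounded on the
complex structures of some manifold. They left open the case of $\ccube$,
and that of general linear combinations. The recently discovered complex
structures on $S^6$ \cite{alp,engel}, which will not be used here, give
further values of $\ccube$ on $\CP_3$; see \cite{lxx}.

We will show that all the available Chern numbers can vary independently on
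one manifold, and that in real dimension $6$ the fundamental group is
irrelevant.

\begin{main}\label{A}
Let $G$ be a finitely presented group and $b_0$ an integer. There is a closed
oriented $6$-manifold $X$ with $\pi_1(X)\cong G$ which, for all integers $a$
and $b\geq b_0$, admits a complex structure with
\[ \ccube=2a,\qquad \cc=24b. \]
Infinitely many homotopy types of $X$ have this property.
\end{main}

\begin{main}\label{B}
For every $n\geq3$ there is a closed, oriented, simply connected
$2n$-manifold $X$ such that the Chern numbers of the complex structures on
$X$ are Zariski dense in $\mathcal A(X)$. If $n\leq4$ or $n\geq8$, one may
instead prescribe $\pi_1(X)$ to be any finitely presented group.
\end{main}

Theorem~A of \cite{lebrun} is contained in the case $G=1$, $b_0=0$ of
Theorem~\ref{A}. On the manifold of Theorem~\ref{B}, a linear combination of
Chern numbers is bounded only if it is a combination of the Euler and
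Pontryagin numbers.

Several ingredients are borrowed. Replacing an elliptic curve by a Hopf
surface is an idea of Kato \cite{kato} and Tsuji \cite{tsuji}, and gluing
$3$-folds along lines is also due to Kato \cite{kato}. Pulling back a twistor
family is LeBrun's device. The fundamental groups come from Panov and
Petrunin's proof \cite{pp} of a theorem of Taubes \cite{taubes}, and our use
of the cobordism ring follows \cite{kot,st}. Throughout, diffeomorphisms
preserve orientation.

\section{Surgery Along Elliptic Curves}

Let $D\subset\C^{n-1}$ be a ball about the origin, where $n\geq3$, and let
$q$ be holomorphic on $D$ with $0<|q|<1$. Put
\[ \mathcal E=(\C^*\times D)\big/\ (x,y)\sim(q(y)x,y), \]
and let $E$ be the curve $y=0$. Any smooth fiber of an elliptic fibration
has a neighborhood of this form. Choose positive integers
$a=(a_1,\dots,a_{n-1})$, the \emph{weights}. For
$(t,v)\in\C\times(\C^{n-1}\setminus0)$ set
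\[ x=t,\qquad y_i=t^{a_i}v_i, \]
and let $\mathcal H_a$ be the quotient of $\{y\in D\}$ by
$(t,v_i)\sim(q(y)t,\,q(y)^{-a_i}v_i)$. This is a complex manifold, proper over
$D$. The divisor $H=\{t=0\}$ is a Hopf manifold, and $(x,y)$ identifies
$\mathcal H_a\setminus H$ with $\mathcal E\setminus E$. Replacing $\mathcal E$
by $\mathcal H_a$ will be called \emph{Hopf surgery}.

To see the topology, deform $q$ to a real constant and rescale $y$. Write
$v_i=\rho^{a_i}\omega_i$, with $\rho>0$ and $\omega\in S^{2n-3}$, and put
$\tau=t\rho$. The coordinates $(\tau,[\rho],\omega)$ identify the part of
$\mathcal H_a$ over the unit ball with $D^2\times H$, where
$H=S^1\times S^{2n-3}$. It is attached along $|\tau|=1$ by
\begin{equation}\label{glue}
x=\tau/\rho,\qquad y_i=\tau^{a_i}\omega_i .
\end{equation}
Thus the surgery kills the loop $|x|=1$, and a change of weights reglues
$D^2\times H$ by a loop of rotations.

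The Chern numbers are unchanged. Indeed, by Chern--Weil theory the change is
local, and can be computed on $E\times\CP_{n-1}$. The translations of $E$
extend to $\mathcal H_a$ by $(t,v_i)\mapsto(st,s^{-a_i}v_i)$ and act locally
freely, so all Chern numbers vanish both before and after the surgery.

We will need the surgery when the neighborhood of $E$ is only approximately
standard.

\begin{lem}\label{approx}
Let $J$ be a complex structure on $\mathcal E$ whose difference from the given
one $J_0$ vanishes to order $p\geq4+\max a_i$ along $E$. Then $J$ extends from
$\mathcal H_a\setminus H$ to a complex structure on $\mathcal H_a$, equal to
$J_0$ along $H$.
\end{lem}

\begin{proof}
Let $\Phi:\mathcal H_a\setminus H\to\mathcal E\setminus E$ be the
identification, and work near a point of $H$. A fixed finite atlas near $E$
pulls back to the charts $(\log t-k\log q(y),\,y)$, where $k$ is an integer of
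size $O(|\log|t||)$. Hence the derivatives of order $j$ of $d\Phi$ are
$O(|t|^{-1-j})$, and those of $(d\Phi)^{-1}$ are $O(|t|^{-\max a_i-j})$.
Since $y=O(|t|)$, those of $(J-J_0)\circ\Phi$ are $O(|t|^{p-j})$. So the
derivatives of order $j\leq2$ of $\Phi^*(J-J_0)$ are
$O(|t|^{p-\max a_i-1-j})$, and tend to zero along $H$. Thus $J$ extends as a
tensor of class $C^2$, and its Nijenhuis tensor vanishes by continuity.
Such a structure has holomorphic coordinates \cite{nw}.
\end{proof}

The new atlas is $C^1$-compatible with the old one, so what was said about
the diffeomorphism type and the Chern numbers remains true.

\section{Splitting Off a Sphere Bundle}

If $N$ is a complex vector bundle over $S^2$, let $N^+$ be its fiberwise
one-point compactification, and let $B(N)$ be the blow-up of $N^+$ along the
zero section. The map $v\mapsto[v:|v|^2]$ extends to an identification
\begin{equation}\label{proj}
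B(N)\cong\overline{\mathbb P(N\oplus\C)},
\end{equation}
where the bar reverses orientation. This identification is equivariant for
unitary automorphisms of $N$. The right side is unchanged when $N\oplus\C$ is
tensored with a line bundle, and this will let us move the Chern numbers
without moving the diffeomorphism type.

A \emph{marked manifold} is an oriented $2n$-manifold $M$ with a properly
embedded $2k$-dimensional submanifold $A$, whose normal bundle is given as a
sum $L_k\oplus\dots\oplus L_{n-1}$ of complex line bundles. Connected sums are
taken at points of $A$. Until the last section only the case $A=M$ is needed.

\begin{lem}\label{split}
Let $(M,A)$ be marked, with $A$ simply connected and $k\geq3$. Suppose that
$M$ contains $D^2\times H$, where $H=S^1\times S^{2n-3}$, and that there $A$
is given by $\omega_k=\dots=\omega_{n-1}=0$, with $\omega_i$ a coordinate on
$L_i$. Let $C\subset A$ be an embedded $2$-sphere meeting $D^2\times H$ in
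$D^2\times\{*\}$, where $*$ has $\omega=(1,0,\dots,0)$. Let $N$ and $N_A$ be
its normal bundles in $M$ and $A$. Then
\[ (M,A)\cong(M',A')\,\#\,(N^+,N_A^+) \]
by a diffeomorphism taking $C$ to the zero section and inducing the identity
on $N$. Regluing $D^2\times H$ by a loop in the torus $\mathbb T$ of rotations
of $\omega_2,\dots,\omega_{n-1}$ may change $N$ and $N_A$, but does not change
$(M',A')$. All these identifications are the identity outside a compact set.
\end{lem}

\begin{proof}
The meridian of $H\cap A$ bounds a disk in $C$, so $A\setminus H$ is simply
connected. The circle $\{1\}\times S^1\times\{(-1,0,\dots,0)\}$ therefore
bounds an embedded disk $\Delta\subset A$ whose interior misses $D^2\times H$
and $C$. The normal bundle of this circle in $H\cap A$ has corank one in the
normal bundle of $\Delta$ in $A$. It extends over $\Delta$ as a subbundle,
since $\pi_1(S^{2k-3})=0$. Adding the $L_i$ gives a handle
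$\Delta\times D^{2n-3}\subset M$ attached to $[\frac12,1]\times H$. Let $V$ be
the resulting two-sided hypersurface.

The framing of the handle differs from the standard one by a loop in
$SO(2k-3)\times U(1)^{n-k}$, which we may take in $\mathbb T$. Such a loop
defines a $\mathbb T$-equivariant diffeomorphism of $H$ fixing $*$. So $V$ is
the trace of the standard surgery from $H$ to a sphere $\Sigma=S^{2n-2}$.
The torus $\mathbb T$ acts on $V$, preserves its marking, acts linearly on
$\Sigma$, and fixes the arc $V\cap C$.

The sphere $\Sigma$ has trivial normal bundle and meets $C$ once,
transversely. A neighborhood of $\Sigma\cup C$ is thus a neighborhood of a
fiber and the zero section in $N^+$, namely the complement of a standard
marked ball $D^2\times D^{2n-2}$. This gives the decomposition.

Finally, let $\gamma:[-1,1]\to\mathbb T$ be a loop which is trivial near its
ends. Apply $\gamma(s)$ to the slice $V\times\{s\}$ of a bicollar of $V$.
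This identifies the result of regluing a neighborhood of $H$ by $\gamma$ with
the result of regluing a neighborhood of $\Sigma$ by $\gamma^{\pm1}$, and
preserves $C$ and the marking. The latter regluing only changes the clutching
function of $N^+$.
\end{proof}

The lemma applies successively to disjoint configurations $H\cup C$, since
deleting one of them preserves simple connectivity. Note that $\Sigma$ is
homologous to $H$, up to sign.

\section{Varying $\ccube$}

A \emph{line} in a complex $3$-fold will mean a curve having a neighborhood
biholomorphic to a neighborhood of a projective line in $\CP_3$. Every
neighborhood of a line contains infinitely many disjoint lines, as well as a
copy of
\[ U=\{|z_2|^2+|z_3|^2<2(|z_0|^2+|z_1|^2)\}\subset\CP_3 . \]
The involution $\iota:[z_0:z_1:z_2:z_3]\mapsto[z_2:z_3:z_0:z_1]$ exchanges the
ends of $U\cap\iota U$. Given $3$-folds $Y$ and $W$ with lines, delete
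$U\setminus\iota U$ from both and glue by $\iota$. This is Kato's sum
$Y\star W$. Its Chern numbers are those of $Y$, plus those of $W$, minus those
of $\CP_3$.

A \emph{block} is a simply connected compact $3$-fold $W$, with a line $\ell$
and a Hopf surface $S^1\times S^3$ which has smoothly trivial normal bundle
and meets $\ell$ once, transversely. Lemma~\ref{split} gives a decomposition
$W\cong(S^2\times S^4)\#W'$ with $\ell=S^2\times\{pt\}$. We fix one, and call
$W'$ the \emph{type} of the block. By uniqueness of tubular neighborhoods,
\begin{equation}\label{attach}
Y\star W\cong Y^\flat\#W',
\end{equation}
where $Y^\flat$ is the smooth manifold $Y\star(S^2\times S^4)$. It does not
depend on $W$, and has the same fundamental group as $Y$.

By Wall and Jupp \cite{wall,jupp}, a closed simply connected $6$-manifold with
torsion-free homology is determined by $b_3$ and by $H^2$ with its cubic form,
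the linear form $p_1$, and $w_2$. Call such a manifold \emph{null} if both
forms vanish and $w_2\neq0$. A null manifold is determined by $b_2$ and $b_3$.

Here is a supply of blocks. From now on $E=\C/\Z[i]$, with coordinate $w$,
unless otherwise stated. Hopf surgery on a product neighborhood of $E$ can use
$x=e^{2\pi iw}$, or $1/x$, or $x'=e^{2\pi w}$. Let $T$ be $\CP_2$ blown up at a
point, let $\Gamma_0\subset T$ be a general conic, and let
$\Gamma_1,\Gamma_2,\dots$ be finitely many other smooth curves. On each
$\Gamma_i$ choose a non-constant meromorphic function $\xi_i$ whose zeros and
poles are simple and lie on no other $\Gamma_j$. If $\Gamma_i$ is rational,
take $\deg\xi_i=1$. Perform Hopf surgery on $E\times T$ with weights $(1,1)$,
using $x$ over the zeros, $1/x$ over the poles, and $x'$ over one or more
points lying on none of the curves.

The result $P$ is a principal $E$-bundle over the blow-up $\hat T$ of $T$ at
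all these points, so its Chern numbers vanish. It is simply connected, and
$H_2(P)$ is a direct summand of corank two in $H_2(\hat T)$. Thus $P$ has
torsion-free homology, and its cubic form and $p_1$ vanish. A general
projective line in $T$ lifts to a sphere $u$ with $w_2(u)\neq0$ which misses
all the Hopf surfaces. Hence $P$ is null, and so is whatever remains after
applications of Lemma~\ref{split}.

Near a zero of $\xi_i$, choose coordinates with $\Gamma_i=\{y_2=0\}$ and
$y_1=\xi_i$ on $\Gamma_i$. The graph $x=\xi_i$ is then $v=(1,0)$, and similarly
at a pole. So the graph closes up to a smooth curve $C_i\cong\Gamma_i$, which
meets each Hopf surface over a zero or pole of $\xi_i$ once, and meets no
others. Its normal bundle has degree $\Gamma_i^2-2\deg\xi_i$. After
multiplying the $\xi_i$ by general constants, the $C_i$ are disjoint.

If $\Gamma_i$ is a general conic, then $C_i$ is a line. Indeed, near the
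proper transform of $\Gamma_i$, the surface $\hat T$ looks like
$\CP_1\times\CP_1$ near the diagonal, and $P$ is a quotient of the
$\C^*$-bundle of $\cO(1,-1)$. That $\C^*$-bundle is the complement of two skew
lines in $\CP_3$, and its sections over the diagonal are projective lines.
In particular, $\ell=C_0$ makes $P$ a block of null type. If there are no
other curves, we call it a \emph{plain} block.

Write $B_\nu=B(N)$ when $N$ has rank $2$ and degree $\nu$. By (\ref{proj}),
tensoring gives $B_\nu\cong B_{\nu+3}$, and fiberwise conjugation gives
$B_\nu\cong B_{-\nu}$. So $B_\nu\cong B_1$ whenever $3\nmid\nu$.

\begin{prop}\label{cube}
There are blocks of a single type which have Todd genus $0$ and
$\ccube=-2\nu-6$, for every integer $\nu$ not divisible by $3$.
\end{prop}

\begin{proof}
The surface $T$ contains smooth rational curves of self-intersection $2j-1$
for all $j\geq1$. Take one as $\Gamma_1$, use a single $x'$-surgery, and change
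the weights at the zero of $\xi_1$ to $(1,a)$. The normal degree of $C_1$
becomes $\nu=2j-2-a$, which can be any integer. Now blow up $C_1$. By
(\ref{glue}) and Lemma~\ref{split}, the resulting block has type $O\#B_\nu$,
where $O$ does not depend on $a$. Taking $a=1$ shows that $O$ is null, with
Betti numbers independent of $j$. The blow-up preserves the Todd genus, and
changes $\ccube$ by $-3c_1\cdot C_1+\nu=-2\nu-6$.
\end{proof}

\begin{prop}\label{step}
There are two blocks of the same type whose Todd genera are $-1$ and $0$.
\end{prop}

\begin{proof}
For the first, let $\Gamma_1$ be a general conic and $\Gamma_2$ a general
projective line. Blow up $C_2$, which has normal degree $-1$, and attach a
plain block along $C_1$. The Todd genus is $-1$. Since
$(S^2\times S^4)^\flat\cong\CP_3$, the type is $O_1\#B_1\#\CP_3$ with $O_1$
null.

For the second, let $\Gamma_1$ be a general quartic and $\xi_1$ a quotient of
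general linear forms, so that $C_1$ has genus $3$ and normal degree $\nu=8$.
Blow up $C_1$ and one point. The Todd genus is $0$. The type $P'$ of $P$ is
null and contains $C_1$, together with a Hopf surface whose class $F$ has
$F\cdot C_1=1$. The blow-up of $P'$ along $C_1$, with exceptional class $e$,
has torsion-free homology and $H^2=\Z F\oplus\Z e\oplus C_1^\perp$. The only
non-zero values of its two forms are
\[ Fe^2=-1,\qquad e^3=-\nu,\qquad p_1F=-3,\qquad p_1e=-\nu . \]
Moreover $w_2=\nu F+e+w'$, where $w'\in C_1^\perp\otimes\Z_2$ is non-zero on
$u$. None of this involves the genus of $C_1$, so these are the invariants of
the connected sum of $B_\nu$ with a null manifold. The type of the second
block is therefore $O_2\#B_1\#\CP_3$ with $O_2$ null.

Both blocks have Euler characteristic $-2$. An extra $x'$-surgery raises $b_2$
by one, so we can arrange that $b_2(O_1)=b_2(O_2)$. Then $O_1\cong O_2$.
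\end{proof}

\section{Varying the Todd Genus}

The unbounded Todd genera of \cite{lebrun} come from pulling back a twistor
family of $K3$ surfaces. To make blocks of such families we need lines in
them, and for this we use Kummer surfaces, which are mostly flat.

\begin{prop}\label{todd}
There are blocks $W_m$, $m\geq5$, belonging to finitely many types, whose Todd
genus is $2m$ plus a constant.
\end{prop}

\begin{proof}
Let $\zeta$ be the affine coordinate on $\CP_1$. The sections
\begin{equation}\label{flat}
w=(w_1,w_2)=(\alpha-\zeta\bar\beta,\ \beta+\zeta\bar\alpha),
\qquad(\alpha,\beta)\in\C^2,
\end{equation}
trivialize $\cO(1)\oplus\cO(1)$ as a real bundle. Divide by the lattice
$\alpha,\beta\in\Z[i]$, blow up the sixteen $2$-torsion sections, and divide by
$\pm1$. We obtain a smooth family of Kummer surfaces, whose fiber $K$ at
$\zeta=0$ is that of $E\times E$.

The surface $K$ resolves a double cover of $\CP_1\times\CP_1$ branched along
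four rulings from each family. Let $h$ be the pull-back of $\cO(1,1)$, and let
$e,e'$ be the exceptional curves over two nodes not on a common ruling. The
$(1,1)$-curves through these nodes give an elliptic fibration with fiber class
$h-e-e'$. Also, $h$ is the sum of the fiber classes of the two obvious elliptic
fibrations. Using three nodes in distinct rows and columns, we see that
rational combinations of fiber classes include all sixteen classes $e$.
Fix smooth elliptic fibers $E_1,\dots,E_r\subset K$ whose classes suffice for
this. Pull back the family by
\[ \zeta=z^m\prod_{j=1}^r(z-j)^6 ,\]
of degree $d=m+6r$, to obtain a simply connected $3$-fold $\cK$. If $F$ is its
fiber class, then $c_1=(2d+2)F$ and $c_2F=24$, so the Todd genus is $2d+2$.

Along the fiber $z=j$, the complex structure differs from that of
$K\times\text{disk}$ by a tensor vanishing to order at least $5$.
Using Lemma~\ref{approx}, perform Hopf surgery with weights $(1,1)$ along the
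copy of $E_j$ in this fiber.

\emph{Producing a line.} Since $(1,\zeta)$ is a lattice section,
\[ w=\frac{\log z}{2\pi i}\,(1,\zeta) \]
defines a section of the family of tori over $0<|z|<\infty$. Translate it by a
general section (\ref{flat}). It then misses the $2$-torsion sections and the
$E_j$, and gives a curve in $\cK$. It spirals towards elliptic curves
$E_0,E_\infty$ of the form $\beta=\text{const}$ over $z=0,\infty$, near which
$\cK$ agrees with the family of tori. In the following local computation we
undo the translation.

The $(1,0)$-forms are spanned by $dz$, $d\alpha-\zeta\,d\bar\beta$ and
$d\beta+\zeta\,d\bar\alpha$. So along $E_0$ the complex structure differs to
order $m$ from the product structure with coordinates $x=e^{2\pi i\alpha}$,
$y=(z,\beta)$. Use Lemma~\ref{approx} to perform Hopf surgery with weights
$(1,a)$, where $a=m-4$, and call the new Hopf surface $H_0$. The functions
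\[ t'=e^{2\pi iw_1},\qquad v_1'=z/t',\qquad v_2'=(w_2-\zeta w_1)/t'^{\,a} \]
are holomorphic off $H_0$. We have
\[ t'=te^{-2\pi i\zeta\bar\beta},\qquad
w_2-\zeta w_1=\beta+\tfrac{i}{\pi}\zeta\log|t|+\zeta^2\bar\beta,\qquad
\zeta=O(|t|^{a+4}). \]
Hence $(t',v_1',v_2')$ agrees with $(t,v_1,v_2)$ to first order along $H_0$,
and is a holomorphic chart near $(0,1,0)$. In it the spiral is $v'=(1,0)$, and
so closes up transversely to $H_0$. Let
$(u_1,u_2)=w-\frac{\log z}{2\pi i}(1,\zeta)$ be the displacement from the
spiral. Then
\[ z=t'v_1',\qquad u_1=-\frac{\log v_1'}{2\pi i},\qquad
\frac{u_2}{z^a}=\frac{v_2'}{v_1'^{\,a}}+u_1\frac{\zeta}{z^a}, \]
so $(z,u_1,u_2/z^a)$ is also a chart at this point.

The substitution
\[ (z,\zeta,\alpha,\beta,w_1,w_2)\mapsto
(1/z,\,1/\zeta,\,-\bar\alpha,\,\bar\beta,\,-w_2/\zeta,\,-w_1/\zeta) \]
preserves the form of (\ref{flat}) and of the spiral, and $1/\zeta$ vanishes to
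order $d\geq m$ at infinity. The same surgery along $E_\infty$ therefore closes
the other end, with chart $(1/z,\,u_2/\zeta,\,z^au_1/\zeta)$. Call the
resulting $3$-fold $\cK'$. The functions $(z,u_1,u_2/z^a)$ identify a
neighborhood of the closed curve with a neighborhood of the zero section in
$\cO(d-a)\oplus\cO(d-a)$, and $d-a=6r+4$. Blowing up a point of the zero
section lowers both degrees by one. So after blowing up $6r+3$ of its points,
away from the Hopf surfaces, the curve becomes a line meeting $H_0$ once.
This is $W_m$. Its Todd genus is still $2d+2$.

\emph{Bounding the type.} Let $\cK^\circ$ be the complement in $\cK$ of tubular
neighborhoods of the $r+2$ elliptic curves. It is simply connected, and
$H_2(\cK^\circ)=H_2(\cK)$. Each copy of $D^2\times H$ adds a $2$-handle, a
$3$-handle killing the class of the elliptic curve, and handles of index $5$
and $6$. Hence $\cK'$ is simply connected, and
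\[ H_2(\cK')\cong\big(H_2(\cK)/\langle E_0,E_1,\dots,E_r,E_\infty\rangle\big)
\oplus\Z^{r+2}. \]
As $H_2(\cK)\cong\Z\oplus H_2(K)$ and the Euler characteristic is $48$, the
homology of $\cK'$ is independent of $m$.

The Hopf surfaces span a free direct summand of $H^2(\cK')$ which annihilates
both the cubic form and $p_1$, because $H^2(S^1\times S^3)=0$ and their
signatures vanish. The quotient consists of the classes $\eta\in H^2(\cK)$
orthogonal to the elliptic curves. Such a class can be supported in
$\cK^\circ$, so $\eta^3$ and $p_1\eta$ may be computed in $\cK$. It is
specified by $\eta|_K$ and its degree $k$ on a section (\ref{flat}). By the
choice of the $E_j$, the class $\eta|_K$ is orthogonal to all sixteen
exceptional curves. Thus $\eta-kF$ is a rational combination of submanifolds
$S^2\times T^2$, where the $T^2$ are general flat tori in $E\times E$. These
have trivial normal bundles and no triple points, whence
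\[ \eta^3=3k(\eta|_K)^2,\qquad p_1\eta=-48k . \]
This too is independent of $m$.

The type of $W_m$ is obtained from $\cK'\#(6r+3)\CP_3$ by removing a summand
$S^2\times S^4$, which replaces $H^2$ by its quotient by $[H_0]$. So the
homology, cubic form and linear form $p_1$ of the type are independent of $m$.
By Zhubr's classification \cite{zhubr}, these data determine a closed simply
connected $6$-manifold up to finitely many possibilities.
\end{proof}

The blocks can now be assembled.

\begin{proof}[Proof of Theorem \ref{A}]
Panov and Petrunin \cite{pp} construct a compact oriented hyperbolic
$4$-orbifold whose twistor space has a resolution $Y$ with $\pi_1(Y)\cong G$.
Hyperbolic metrics are conformally flat, so the twistor fiber over a regular
point is a line in $Y$. We attach blocks along disjoint nearby lines. By
(\ref{attach}), the result has fundamental group $G$, and its diffeomorphism
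type depends only on the types of the blocks.

Choose $W_{m_1},\dots,W_{m_s}$ representing all the types in
Proposition~\ref{todd}, and let $\mu=\max m_i$. Attach these, $2\mu+1$ copies of
the block of Todd genus $0$ from Proposition~\ref{step}, and two blocks from
Proposition~\ref{cube}. Each plain block lowers the Todd genus by one. Attach
enough of them to make the Todd genus $b_1$ of the result $X$ at most $b_0$.

Given $b\geq b_0$, choose $m$ with $2(m-\mu)\in\{b-b_1,\,b-b_1+1\}$. Substitute
$W_m$ for the $W_{m_i}$ of the same type. The Todd genus becomes
$b_1+2(m-m_i)$, which lies between $b$ and $b+2\mu+1$. Make it equal to $b$ by
exchanging some of the blocks of Proposition~\ref{step} for their partners.
Every integer is a sum of two integers not divisible by $3$. So the two blocks
of Proposition~\ref{cube} can then be chosen to give $\ccube$ any even value.
All these complex structures live on $X$.

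Further plain blocks increase $b_3(X)$, and give infinitely many homotopy
types.
\end{proof}

\section{Higher Dimensions}

Let $\Omega$ be the rational complex cobordism ring, graded by complex
dimension. By Milnor's theorem, it is the polynomial ring on any sequence
$\gamma_i\in\Omega_i$ whose power-sum numbers $s_i(\gamma_i)$ are non-zero. Take
$\gamma_1=[\CP_1]$. Let $\cI$ be the ideal on which the Euler and Pontryagin
numbers vanish, so that $\mathcal A(X)$ is a coset of $\cI_n$. Let $\cJ$ and
$\cT$ be the kernels of the $\chi_y$-genus and the Todd genus. We use the
following standard facts; cf.\ \cite{kot}. The common kernel of the Pontryagin
numbers is generated by the $\gamma_i$ with $i$ odd. If $\gamma_i\in\cJ$ for all
$i\geq3$, these elements generate $\cJ$, and $\Omega/\cJ=\Q[\gamma_1,\gamma_2]$.
If $\gamma_i\in\cT$ for all $i\geq2$, these elements generate $\cT$.

Let $Q(u)=1+\frac12\gamma_1u+\cdots\in\Omega[[u]]$ be the series whose
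multiplicative class $Q(M)$ satisfies $[M]=\int_MQ(M)$, and put $g(u)=Q(u)/u$.
A \emph{subdivision} will mean a smooth fan $\Theta$ which is supported on the
positive orthant of $\R^r$, $r\geq2$, and contains all its proper faces. It
defines a modification of $\C^r$ over the origin, and hence a modification of
any complex manifold along a transverse intersection $A$ of $r$ divisors. The
diffeomorphism type of the result depends only on the marked manifold. If the
divisors have classes $l_i$, the cobordism class changes by
\[ \int_AQ(A)\,\Theta(l_1,\dots,l_r). \]
Here the power series $\Theta(w)$ is given by localization: sum, over the
maximal cones, the product of $g$ over the tangent weights, and subtract
$\prod g(w_i)$. Its part $\Theta_j(w)$ of degree $j$ has coefficients in
$\Omega_{r+j}$.

Any finite smooth fan supported in the open orthant together with the origin
is part of a subdivision. To see this, adjoin the fan of $\CP_r$ minus its
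positive maximal cone, complete equivariantly \cite{sumi}, and resolve the
singular cones.

For the ordinary blow-up of $\C^d$, $d\geq2$, the series is
\[ \epsilon_d(w)=-\sum\operatorname{Res}_u\ g(u)\prod_{i=1}^dg(w_i-u), \]
summed over $u=0,w_1,\dots,w_d$. The change of $\chi_y$ under a blow-up depends
only on the center and its codimension. So the homogeneous parts
$\epsilon_{d,j}$ have coefficients in $\cJ$ for $j>0$, while
$\epsilon_{d,0}\in\cT$. Chern numbers are found by replacing the $Q$-class by
the corresponding polynomial in $u,w_1-u,\dots,w_d-u$ and expanding at
$u=\infty$. This gives
\[ s_{d+j}\big(\epsilon_{d,j}(1,0,\dots,0)\big)
=-(-1)^d-(-1)^j(d-1)-\binom{d+j-1}{j}. \]
The right side is non-zero if $j=0$ or $2$, and if $j=1$ and $d$ is even.
Put $\beta_k=\epsilon_{k-1,1}(1,0,\dots,0)$. Then the $\epsilon_{d,0}$ generate
$\cT$, the $\beta_k$ with $k$ odd may be used as generators of $\Omega$, and
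$\beta_3$ and the $\epsilon_{d,2}(1,0,\dots,0)$ generate $\cJ$. The same
expansion shows that $\epsilon_{2,2}(w)$ has
\[ \mathbf{c_1^4}=w_1w_2-3(w_1+w_2)^2,\qquad s_4=15w_1w_2-5(w_1+w_2)^2 . \]
Its values therefore span the $2$-dimensional space $\cJ_4$.

We first show that a neighborhood of an elliptic curve has room for all the
variation that $\chi_y$ does not detect.

\begin{prop}\label{local}
Let $n\geq5$, and let $D\subset\C^{n-1}$ be a ball. There are finitely many
sequences $M_m$, $m\geq0$, of simply connected complex manifolds with these
properties. Each $M_m$ is obtained from $E\times D$ by replacing $E\times\{0\}$
with a compact set. The members of a sequence are diffeomorphic by maps which
are the identity outside a compact set. Replacing $E\times D$ by $M_m$ in a
compact manifold changes its cobordism class by a constant plus $m\sigma$, and
the slopes $\sigma$ of the sequences span a space containing $\cI_n\cap\cJ_n$.
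\end{prop}

\begin{proof}
Let $3\leq k\leq n-2$ and $r=n-k$. In the blow-up $\hat D$ of the origin, the
exceptional divisor and $r-1$ coordinate hyperplanes meet transversely in a
$\CP_{k-1}$. Choose a projective line $\Gamma\subset\CP_{k-1}$, an affine
coordinate $\xi$ on it, and a point of $\CP_{k-1}\setminus\Gamma$. Perform Hopf
surgery on $E\times\hat D$, using $x$ over $\xi=0$, $1/x$ over $\xi=\infty$, and
$x'$ over the third point. At each point use coordinates in which
$y_k,\dots,y_{n-1}$ define the divisors. At the first two, let $\Gamma$ be the
$y_1$-axis, with $y_1=\xi^{\pm1}$ on it. All weights are $1$, except that at
$\xi=0$ we take
\[ a_2=1+km,\qquad a_k=\dots=a_{n-1}=1+m . \]
The $r$ divisors extend as $\{v_i=0\}$, and meet transversely in a compact,
simply connected $k$-fold $A$. The graph $x=\xi$ closes up to a rational curve
$C\subset A$. Increasing $m$ by one lowers $\deg N_A$ by $k$, and lowers the
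degree of each $L_i$ on $C$ by one. Blow up $C$, and then modify along the
proper transform $\hat A$ by a subdivision $\Theta$. This is $M_m$.

By (\ref{glue}), Lemma~\ref{split} and (\ref{proj}), the marked manifold
obtained after blowing up $C$ is the connected sum of a fixed one with
\[ \big(\mathbb P(N_A\oplus\C\oplus L_k\oplus\dots\oplus L_{n-1}),\
\mathbb P(N_A\oplus\C)\big), \]
where orientations are reversed and the marking is determined by the torus
scaling the $L_i$. The bundle $N_A\oplus\C$ has rank $k$. So tensoring with
$\cO(m)$ shows that this summand, and hence $M_m$, is smoothly independent of
$m$. We also allow $k=n$. In that case there are no divisors and no $\Theta$,
the line $\Gamma$ lies in $\CP_{n-2}$, and $A$ is the whole manifold.

Now consider the cobordism class. The Hopf surgeries do not change it. The
blow-up of $C$ has slope a non-zero multiple of $\beta_n$. The characteristic
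numbers of $A$ and the classes $l_i$ of the divisors vanish, since $E$ acts
locally freely. On $\hat A$ the divisors have classes $\hat l_i=l_i-e$, where
$e$ is exceptional. By the blow-up formula, the characteristic numbers of
$(\hat A,\hat l_i)$ are universal affine functions of $\deg N_A$ and the
$l_i\cdot C$. Thus the class of $M_m$ is affine in $m$. All the $l_i\cdot C$
have the same slope, so for a homogeneous polynomial $p$ of degree $j$ the
slope of $\int_{\hat A}Q(\hat A)\,p(\hat l)$ is $\kappa_{k,j}\,p(1,\dots,1)$,
for some $\kappa_{k,j}\in\Omega_{k-j}$. We have
\[ \kappa_{k,0}=-k\beta_k,\qquad\kappa_{3,2}=\gamma_1 . \]
The second formula holds because, for $k=3$,
$c_1(\hat A)\,\hat l_i^{\,2}=-2-2\,l_i\cdot C$ has slope $2$.

Let $\cS\subset\Omega_n$ be the span of the slopes of all these sequences.
The case $k=n$ gives $\beta_n\in\cS$. The columns of any positive matrix
$U\in SL_r(\Z)$ span a maximal cone of some $\Theta$. Refining this cone by a
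subdivision $\Xi$ changes the slope by
\[ \sum_j\kappa_{k,j}\,\Xi_j(w),\qquad w=U^{-1}(1,\dots,1). \]
These $w$ are Zariski dense in $\Q^r$, because the semigroup of positive
matrices is Zariski dense in $SL_r$. Separating homogeneous parts, we find
that $\kappa_{k,j}\Xi_j(w)\in\cS$ for all $\Xi$, $j$ and $w\in\Q^r$.

Next let $V$ be a product of projective spaces of dimension $r-d$, where
$d\geq2$. Let $L$ be ample on $V$, and let $t$ be a positive integer. The fan of
the total space of $\cO^{d-1}\oplus L^{-t}$ has strictly convex support. So an
element of $GL_r(\Z)$ moves it into the open orthant, where it is part of a
subdivision. Compare this subdivision with its blow-up along $V$, using weights
which scale only the $d$ summands. The two series differ by
\[ \int_VQ(V)\,\epsilon_d\big(w_1,\dots,w_{d-1},\,w_d-tc_1(L)\big). \]
Each homogeneous part is polynomial in $t$, so we may set $t=0$ and conclude
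that $\kappa_{k,j}[V]\epsilon_{d,j}(w)\in\cS$. Such $V$ span $\Omega_{r-d}$.
Taking $j=0$, and then $(k,j)=(3,2)$, gives
\begin{equation}\label{span}
\beta_k\cT_{n-k}\subset\cS\quad(3\leq k\leq n-2),\qquad
\gamma_1\,\epsilon_{d,2}(w)\,\Omega_{n-3-d}\subset\cS\quad(d\geq2).
\end{equation}

It follows that $\gamma_1\cJ_{n-1}\subset\cS$. Indeed, the only generator of
$\cJ$ left to consider is $\beta_3$. We have
$\Omega_{n-4}=\gamma_1\Omega_{n-5}+\cT_{n-4}$. The first summand is covered by
(\ref{span}) because $\beta_3\gamma_1\in\cJ_4$, and the second because
$\gamma_1\cT_{n-4}\subset\cT_{n-3}$.

Finally choose generators with $\gamma_2\in\cT$, $\gamma_i\in\cJ$ for $i\geq3$,
and $\gamma_k=\beta_k$ for odd $k\geq3$. Then $\cI_n\cap\cJ_n$ is spanned by the
monomials in $\cJ_n$ which contain a generator of odd degree. Those containing
$\gamma_1$ lie in $\gamma_1\cJ_{n-1}$. Each of the others is $\beta_n$ or lies
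in some $\beta_k\cT_{n-k}$. So $\cI_n\cap\cJ_n\subset\cS$, and finitely many
sequences suffice.
\end{proof}

It remains to vary $\chi_y$. We do so by pulling back the twistor family to a
base which has many maps to $\CP_1$.

\begin{proof}[Proof of Theorem \ref{B}]
For $n=3$ use the manifold of Theorem~\ref{A}. For $n=4$ use its product with
$\CP_1$, since $\cI_4=\gamma_1\cI_3$. So let $n\geq5$, and put
$s=\lfloor(n-3)/2\rfloor$.

Let $Z\to\CP_1$ be the twistor family of a hyper-K\"ahler $K3$ surface. It is
smoothly trivial. Hence for every holomorphic map $f:S\to\CP_1$ from a compact
$(n-2)$-fold, the pull-back $X_f=f^*Z$ is a complex structure on $S\times K3$.
Its tangent bundle is topologically the sum of $TS$ and the pull-back of the
vertical bundle of $Z$. Integrating first over $K3$, we get
\begin{equation}\label{pull}
[X_f]=[K3][S]+\delta\,[F],\qquad \delta=[Z]-[K3][\CP_1],
\end{equation}
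where $F$ is a general fiber of $f$. The class $\delta$ lies in $\cI_3$ and has
Todd genus $2$. If $\gamma_2$ is chosen with Euler number zero, the image of
$\cI$ in $\Omega/\cJ$ is the ideal $(\gamma_1\gamma_2)$. So multiplication by
$\delta$ maps the $(s+1)$-dimensional space $\Omega_{n-3}/\cJ_{n-3}$ onto
$\cI_n/(\cI_n\cap\cJ_n)$.

Let $T$ be the blow-up of $\CP_2$ at $\lambda\geq\max(10,s+2)$ very general
points, with hyperplane class $h$ and exceptional curves $e_i$. Every class in
the orbit of $h-e_1$ under the Weyl group, which is generated by permutations
and quadratic transformations, is the fiber class of a map $T\to\CP_1$
\cite{nagata,do}. This group acts on $K_T^\perp$ as an irreducible Coxeter
group with non-degenerate indefinite form. It is therefore Zariski dense in the
orthogonal group of $K_T^\perp$, by Benoist and de la Harpe \cite{bh}. The orbit
is thus Zariski dense in the quadric $\{\phi^2=0,\ K_T\phi=-2\}$. Composing with
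self-maps of $\CP_1$, we see that fiber classes $\phi$ are Zariski dense in the
cone $\phi^2=0$. In particular, the vectors
\begin{equation}\label{degrees}
\big(\phi\cdot(h-e_\lambda),\ \phi\cdot e_1,\dots,\phi\cdot e_s\big)
\end{equation}
are Zariski dense in $\Q^{s+1}$.

Let $R\to\CP_1$ be the rational elliptic surface resolving
$(E\times\CP_1)/\Z_2$, where $\Z_2$ acts by $-1$ on $E$ and non-trivially on
$\CP_1$. It has a section, and is locally a product away from two fibers. Pull
it back by the conic bundle $T\to\CP_1$ of class $h-e_\lambda$, placed so that
the critical values are distinct from those of $R$. This gives a smooth rational
$3$-fold $S_0\to T$ with a section, which contains the curves $e_j$.

Let $Y$ be a compact $(n-5)$-fold with non-zero Todd genus which contains
$\CP_{s-1}$. For the simply connected case take $Y=\CP_{n-5}$. If $n\geq8$, we
may instead blow up a point in the product of $\CP_{n-8}$ and a $3$-fold from
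Theorem~\ref{A} with $b\neq0$; then $\pi_1(Y)$ is arbitrary. Let $S$ be the
blow-up of $S_0\times Y$ along the disjoint submanifolds $e_j\times\CP_{j-1}$,
$1\leq j\leq s$.

Consider the maps $f:S\to T\to\CP_1$. The general fiber in $S_0$ is an elliptic
surface with $\phi\cdot(h-e_\lambda)$ times the Chern numbers of $R$. The
blow-up formula then gives
\[ \chi_{-y}(F)=\big(\phi\cdot(h-e_\lambda)\big)\,\chi_{-y}(R\times Y)
+\sum_{j=1}^s(\phi\cdot e_j)\,\frac{y(1-y^j)(1-y^{n-3-j})}{(1-y)^2}. \]
The $s+1$ polynomials on the right are linearly independent: only the first has
a constant term, and the others are independent because $j\leq n-3-j$. By
(\ref{pull}) and (\ref{degrees}), the classes $[X_f]$ are Zariski dense in a
coset of $\cI_n$, modulo $\cI_n\cap\cJ_n$.

General fibers $E$ of $S\to T\times Y$ give disjoint curves
$E\times\{pt\}\subset S\times K3$, as many as we please. The map $f$ is constant
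on each, so each has a holomorphic neighborhood $E\times D$ in every $X_f$.
These neighborhoods are isotopic for different $f$, since their normal framings
differ by constant matrices of positive determinant. Replace them by members of
the sequences of Proposition~\ref{local}, one curve for each sequence. The
resulting smooth manifold $X$ is independent of $f$ and of the parameters $m$.
The loops in $E$ are null-homotopic in $S_0$, so $\pi_1(X)\cong\pi_1(Y)$. The
Zariski closure of the classes of these complex structures is invariant under
translation by $\cI_n\cap\cJ_n$, and is dense modulo that subspace. It is
therefore all of $\mathcal A(X)$.
\end{proof}

Apart from the bound $b\geq b_0$, Theorem~\ref{A} realizes every pair
$(\ccube,\cc)$ that a complex $3$-fold can have. We have not been able to remove
that bound: lowering the Todd genus indefinitely by our methods requires more
and more blocks, and these increase the Betti numbers. In higher dimensions we
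have proved only Zariski density, and for $n=5,6,7$ only in the simply connected
case. One would like to know whether, for every $n\geq3$ and every finitely
presented group, a single manifold realizes all the integral cobordism classes
in $\mathcal A(X)$ that its topology permits.

\end{document}
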